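\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{trop}

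\title{Algebraicity in global analytic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth proper analytic space over the ring of integers of a number field, with a connected K\"ahler complex fiber, is the analytification of a smooth projective scheme over a neighborhood of the trivial absolute value. The compact K\"ahler manifolds that occur in global analytic geometry are thus exactly the projective ones defined over $\bar\Q$. The K\"ahler hypothesis is needed: an Inoue--Hirzebruch surface extends to a smooth proper analytic space over all of $\Mc(\Z)$. We also show that the zeta function of any proper analytic space over $\Z$ is that of a scheme.
\end{abstract}

\tableofcontents

\section*{Introduction}
A basic question about any geometry is which of its compact objects are given by polynomial equations. At a single place, many are not:
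\begin{enumerate}
\item over $\C$, the very general torus of dimension at least two and the very general K3 surface are K\"ahler but not algebraic,
\item over a $p$-adic field, there are non-algebraic tori and Hopf surfaces,
\item over the $p$-adic integers, a proper formal scheme without an ample line bundle need not come from a scheme.
\end{enumerate}
Berkovich's analytic spaces over $\Z$ \cite[Section 1.5]{Ber90} join complex and $p$-adic fibers in one family. Paugam \cite{Pau} proposed global analytic geometry as a setting for zeta functions and their functional equations. He also hoped that it would supply ``analytic motives'' for the automorphic representations that algebraic varieties miss. Both proposals lead to the question
\begin{center}
which proper global analytic spaces come from algebraic geometry?
\end{center}

We answer it for smooth spaces with a K\"ahler fiber. Let $F$ be a number field, $A$ its ring of integers, $\sigma:F\to\C$ an embedding, and $o\in\Mc(A)$ the trivial absolute value. A smooth proper analytic space $X$ over a neighborhood of $o$ has a \emph{complex fiber} at $\sigma$. This is a compact complex manifold $M$ (see Section \ref{complex-fiber}).

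\begin{theorem}\label{main}
Let $X$ be a smooth proper analytic space over a neighborhood of $o$ in $\Mc(A)$. Suppose that its complex fiber $M$ is connected and K\"ahler. Then there exist an integer $N\geq1$ and a smooth projective $A[1/N]$-scheme $\Vc$ such that $X\cong\Vc^{\an}$ over a neighborhood of $o$.

More precisely, analytification is an equivalence from the category of geometrically connected smooth projective $F$-varieties to the category of germs at $o$ of such spaces.
\end{theorem}

No line bundle or meromorphic function is assumed to exist. A neighborhood of $o$ contains all but finitely many branches of $\Mc(A)$, and an initial segment of each of the others. A metric condition at one archimedean place therefore forces projectivity at every place. We also get an analytic characterization of varieties over number fields.

\begin{corollary}
A connected compact K\"ahler manifold is the complex fiber of a smooth proper analytic space, over a neighborhood of the trivial absolute value of some number field, if and only if it is projective and can be defined over $\bar\Q$.
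\end{corollary}

The main step works under weaker hypotheses.

\begin{theorem}\label{moishezon}
Let $X$ be smooth and proper over a neighborhood of $o$, with connected complex fiber $M$ of dimension $n$. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(K)] $M$ is bimeromorphic to a compact K\"ahler manifold,
\item[\rm(U)] there is a modification $M\to M'$ such that the universal cover of $M'$ is an open subset of $\C^n$.
\end{itemize}
Then $M$ is Moishezon, i.e., bimeromorphic to a projective manifold.
\end{theorem}

Some hypothesis is needed. We construct a smooth proper surface over all of $\Mc(\Z)$ that is not algebraic (Proposition \ref{example}). In dimension two, we show that a non-projective complex fiber must be of class VII with $b_2>0$ (Corollary \ref{surfaces}). Non-algebraic spaces do not, however, give new zeta functions (Proposition \ref{zeta}).

The proof uses the flow that raises absolute values to powers. A chart of $X$ around a point above $o$ sweeps out, under this flow, a punctured neighborhood of a subvariety in a complex projective variety, and this punctured neighborhood maps to $M$. Compactness of the fiber above $o$ forces the map to extend along every arc. When $M$ is K\"ahler, Siu's extension theorem \cite{Siu} then makes it meromorphic. A volume estimate shows that one of the charts must sweep out a whole Zariski open set.

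We work in the category of analytic spaces developed by Poineau \cite{Poi10,Poi13}, Lemanissier--Poineau \cite{LP} and Berger \cite{Berger}. The flow on affine spaces is due to Poineau \cite[Section 1.3]{Poi10}, \cite[Section 2.2]{Poi25}. The degeneration of complex fibers to a trivially valued one was used by Berkovich in \cite{Ber09}. The closest algebraicity results that we know are the GAGA theorems of Berkovich over trivially valued fields \cite[Section 3.5]{Ber90} and of Poineau for valuative compactifications \cite{Poi25}. They concern sheaves on a space already known to be algebraic, whereas we have to produce the variety. Our example is the toric construction \cite[Section 4.1]{Oda} of Inoue's surfaces \cite{Inoue}, carried out over $\Z$. A relation between such surfaces and self-similar trivially valued spaces appears in \cite{FFR}.

In Section 1, we construct the flow and the complex fiber of $X$. In Section 2, we prove the extension results for arcs and charts. Section 3 contains the proofs of the two theorems. We finish in Section 4 with non-K\"ahler spaces and zeta functions.

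We identify $F$ with $\sigma(F)$, and complex points of schemes are taken with respect to $\sigma$. We write $\Delta$ for a small disc around $0$ in $\C$, and $\Delta^*=\Delta\setminus\{0\}$.

\section{Global analytic spaces and their flow}
We first reduce the local study of a smooth analytic space to that of smooth schemes, on which the flow is explicit.

\subsection{Definitions and charts}
Let $Y$ be an $A$-scheme of finite type. A point of $Y^{\an}$ is a point of $Y$, called its support, with an absolute value on its residue field that induces a point of $\Mc(A)$. The completed residue field of a point $x$ of an analytic space $X$ is denoted $\Hc(x)$. We call $x$ \emph{central} if it lies in the fiber $X_0$ above $o$, and \emph{trivial} if $\Hc(x)$ is trivially valued. We identify the points of the scheme $Y_F$ with the trivial central points of $Y^{\an}$.

If $Y$ is affine, a \emph{basic open set} of $Y^{\an}$ is a set
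$$W=\{y\mid a_i<|f_i(y)|<b_i\textrm{ for all }i\}$$
given by finitely many non-zero $f_i\in\Oc(Y)$ and non-zero real numbers $a_i,b_i$. We require that the $f_i$ include generators $w_1,\dots,w_m$ of the $A$-algebra $\Oc(Y)$, called the coordinates. These sets form a basis of the topology.

An analytic space $X$ over an open subset $B$ of $\Mc(A)$ is \emph{smooth} if it is locally \'etale over an affine space. It is \emph{proper} if it is Hausdorff and $X\to B$ is topologically proper. We will use the following known facts.
\begin{itemize}
\item[(F1)] \cite{Poi13,LP} Morphisms to $\A^{m,\an}_A$ correspond to $m$-tuples of analytic functions. Morphisms induce isometric embeddings of completed residue fields. Fiber products exist. The structure sheaf is coherent, and a function that vanishes at every point is locally nilpotent.
\item[(F2)] \cite{Berger,Poi13} Analytification preserves \'etale and smooth morphisms, and \'etale morphisms are stable under base change. Smooth spaces have regular local rings. A morphism between smooth spaces of the same relative dimension is \'etale where its Jacobian does not vanish. If $p$ is \'etale at a central point $x$, then $\Hc(x)$ is finite over $\Hc(p(x))$. If these two fields are equal, then $p$ is a local isomorphism at $x$.
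\item[(F3)] \cite[Th\'eor\`eme 2.4.8]{Poi10} Let $b\in\A^{m,\an}_A$ be a trivial central point and $r_1,\dots,r_k>0$ be multiplicatively independent. Let $v\in\A^{m+k,\an}_A$ be the point above $b$ given by $|\sum a_\alpha t^\alpha|=\max|a_\alpha(b)|r^\alpha$. Then every analytic function near $v$ is a Laurent series $\sum_{\alpha\in\Z^k}a_\alpha t^\alpha$ that converges normally on a polyannulus $\{r_i'\leq|t_i|\leq r_i''\}$ over a compact neighborhood $K$ of $b$. Here $r_i'<r_i<r_i''$, and each $a_\alpha$ is a uniform limit on $K$ of rational functions without poles.
\end{itemize}
For (F3), the cited theorem is applied over the Banach ring of a compact rational neighborhood of $b$.

\begin{definition}
A chart of $X$ is an open immersion $\iota:W\to X$, where $W$ is a basic open set of $Y^{\an}$ and $Y$ is a smooth integral affine $A$-scheme.
\end{definition}

\begin{lemma}\label{charts}
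\begin{enumerate}
\item Let $X_1\to Z$ and $X_2\to Z$ be \'etale at central points $x_1$ and $x_2$ with the same image $z$. If $\Hc(x_1)\cong\Hc(x_2)$ over $\Hc(z)$, then the germs $(X_1,x_1)$ and $(X_2,x_2)$ are isomorphic over $Z$.
\item Every central point of a smooth space lies in the image of a chart.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the isomorphism defines a point of $X_1\times_ZX_2$ with the same completed residue field as $x_1$ and $x_2$. Both projections are local isomorphisms there by (F2).

For (2), take an \'etale map to $\A^{n,\an}_A$ sending the point $x$ to $z$. By Krasner's lemma, $\Hc(x)$ is the completion of a finite extension $k'$ of the residue field of the support of $z$. Choose an integral affine scheme $Y$, \'etale over $\A^n_A$, with a point of residue field $k'$ above this support. The absolute value of $k'$ gives a point of $Y^{\an}$ to which (1) applies.
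\end{proof}

From now on, and until Section 4, $X$ is smooth and proper over a neighborhood $B$ of $o$. Since $X_0$ is compact, we may shrink $B$ so that $X$ is covered by finitely many charts. We may also suppose that $B$ meets the branch of $\sigma$ in $\{|.|_\infty^\eps\mid0<\eps<\eps_0\}$, with $\eps_0<1$.

\subsection{The flow}
For $y\in Y^{\an}$ and $t>0$, let $y^t$ be obtained by raising the absolute value of $y$ to the power $t$. For fixed $t$, the map $\Phi_t:y\mapsto y^t$ is a homeomorphism between neighborhoods of the central fiber. It preserves uniform convergence. It is therefore an isomorphism of locally ringed spaces that fixes rational functions, and conjugation by $\Phi_t$ preserves analytic morphisms. If $W$ is basic, then $\{t\mid y^t\in W\}$ is an interval for every $y$.

\begin{proposition}\label{flow}
There is a group $(\Phi_t)_{t>0}$ of automorphisms of the germ of the locally ringed space $X$ along $X_0$, with $\Phi_t\Phi_u=\Phi_{tu}$, that has the following property. If $\iota:W\to X$ is a chart, $y$ is central, and $y^u\in W$ for all $u$ between $1$ and $t$, then $\Phi_t\iota=\iota\Phi_t$ near $y$.
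\end{proposition}
\begin{proof}
An analytic function $f$ is a uniform limit of rational functions near any given central point. Hence $\Phi_u^*f=f$ on a smaller neighborhood, for all $u$ in an interval around $1$. By (F1), any transition map between charts commutes with $\Phi_u$ in the same sense. Since $X_0$ is compact, the flows of finitely many charts glue near $X_0$ for all $u$ close to $1$. They satisfy the group law for $t,u$ close to $1$, so they extend uniquely to an action of $\R_{>0}$ on the germ. The stated property follows by subdividing the interval between $1$ and $t$.
\end{proof}

\subsection{The complex fiber}\label{complex-fiber}
A \emph{complex point of level $\eps$} of an analytic space is a point $x$ with an isometric $F$-embedding $\Hc(x)\to(\C,|.|_\infty^\eps)$. For $Y^{\an}$, these are the pairs $(y,\eps)$ with $y\in Y(\C)$. We write $y^\eps$ both for the complex point and for the underlying point. The map $(y,\eps)\mapsto y^\eps$ is open and proper onto the part of $Y^{\an}$ above the branch of $\sigma$. It identifies complex conjugates if $\sigma$ is real, and is injective otherwise.

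An analytic function has a complex value at each complex point. By uniform approximation, this value is holomorphic in $y$ and locally independent of $\eps$. The complex points of $X$ thus form a Hausdorff manifold, proper over $(0,\eps_0)$, whose transition maps are locally of the form $(y,\eps)\mapsto(h(y),\eps)$ with $h$ holomorphic. Integrating the vector field $\partial/\partial\eps$ identifies this manifold with $M\times(0,\eps_0)$ for a compact complex manifold $M$.

\begin{definition}
The manifold $M$ is the complex fiber of $X$. For $z\in M$, we write $z^\eps$ for the corresponding complex point of level $\eps$.
\end{definition}

For each $t$, we have $\Phi_t(z^\eps)=z^{t\eps}$ for all $z$ when $\eps$ is small. For an open set $W\subset Y^{\an}$, put
$$W^\C=\{y\in Y(\C)\mid y^\eps\in W\textrm{ for some }\eps\}.$$
A morphism $\psi:W\to X$ \emph{induces} a holomorphic map $G:W^\C\to M$ if it sends each complex point $y^\eps$ of $W$ to the complex point $G(y)^\eps$. If $W$ is basic, every morphism induces such a map, because the levels $\eps$ with $y^\eps\in W$ form an interval. Conjugating a morphism by the flow does not change the induced map.

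In particular, a chart $\iota$ induces a local biholomorphism $g:W^\C\to M$. For each $\eps$, it restricts to a bijection from $\{y\mid y^\eps\in W\}$ to $\{z\mid z^\eps\in\iota(W)\}$. We will denote charts by $(W,\iota,g)$.

\begin{lemma}\label{trivial}
Let $Y$ be affine, and let $c\in Y(\C)$ lie above the point $\eta$ of $Y_F$. Then $c^\eps\to\eta$ as $\eps\to0$. Moreover:
\begin{enumerate}
\item If $f$ is analytic near $\eta$, its value at $c^\eps$ for small $\eps$ is the image of $f(\eta)$ under the embedding $\Hc(\eta)\to\C$ given by $c$.
\item If $W$ is a basic open set containing $\eta$, there exist $\theta\in(0,1)$ and a compact set $K\subset W$ such that, for small $\eps$, every $y\in Y(\C)$ with $\max_l|w_l(y)-w_l(c)|^\eps\leq\theta$ satisfies $y^\eps\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The convergence is clear. In (1), we can subtract a rational function and suppose that $f(\eta)=0$. The value $a$ is independent of $\eps$ and $|a|^\eps\to0$, so $a=0$.

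In (2), take $\theta$ smaller than all the $b_i$. If $f_i(c)=0$, then $|f_i(y)|^\eps\leq C^\eps\theta$ for a constant $C$. Otherwise $|f_i(y)|^\eps\to1$ uniformly. So $y^\eps$ satisfies fixed closed inequalities that imply those of $W$. These define a compact set because they bound the coordinates.
\end{proof}

\section{Arcs and cones}
The set $W^\C$ is not relatively compact in general. We want to control the map $g:W^\C\to M$ at infinity, and we start with one variable.

\subsection{Moderate arcs}
For $0<r<1$ and $s\in\Delta^*$, put $\eps_r(s)=\log r/\log|s|$. An \emph{arc} in an affine scheme $Y$ is a holomorphic map $\gamma:\Delta^*\to Y(\C)$ whose coordinates are meromorphic at $0$. It defines central points $\gamma_r$ by
$$|f(\gamma_r)|=r^{\ord_0(f\circ\gamma)},$$
and $\gamma(s)^{\eps_r(s)}\to\gamma_r$ as $s\to0$.

\begin{definition}
A holomorphic map $z:\Delta^*\to M$ is moderate if, for some $r$, the points $z(s)^{\eps_r(s)}$ converge as $s\to0$ to a point $z_r$ of $X_0$.
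\end{definition}

The limit then exists for every $r$, since $\Phi_t$ is continuous, and $z_{r^t}=\Phi_t(z_r)$.

\begin{lemma}\label{lifting}
Let $z$ be moderate and let $(W,\iota,g)$ be a chart with $z_r\in\iota(W)$. Then $z=g\circ y$ near $0$, for an arc $y$ in $Y$ such that $y_r\in W$ and $\iota(y_r)=z_r$.
\end{lemma}
\begin{proof}
Write $z_r=\iota(x)$. For small $s$, there is a unique $y(s)$ with $y(s)^{\eps_r(s)}\in W$ and $g(y(s))=z(s)$. It is continuous in $s$, hence holomorphic. For $f\in\Oc(Y)$, we have $|f(y(s))|^{\eps_r(s)}\to|f(x)|$. So $f\circ y$ is bounded by a power of $1/|s|$. It is thus meromorphic, and $r^{\ord_0(f\circ y)}=|f(x)|$.
\end{proof}

The next result is a valuative criterion of properness. It rests on the fact that the flow makes a discrete value group arbitrarily sparse.

\begin{proposition}\label{arcs}
A moderate map $z$ extends holomorphically to $0$. Moreover, there exist a chart $(W,\iota,g)$ and a point $c\in Y(\C)$, lying above a trivial point of $W$, such that $z(0)=g(c)$.
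\end{proposition}
\begin{proof}
Since $X_0$ is compact, the points $z_r$ have a cluster point as $r\to0$. Write it as $\iota(x)$ in a chart. Let $f\in\Oc(Y)$. By Lemma \ref{lifting}, $|f(x)|$ is a cluster value, as $r\to0$, of numbers in $r^\Z\cup\{0\}$. It is therefore $0$ or $1$, and $x$ is trivial.

Shrink $W$ so that $b_i<1$ if $f_i(x)=0$, and $0<a_i<1<b_i$ otherwise. Choose $r$ such that $z_r\in\iota(W)$, and such that $r<a_i$ and $b_i<1/r$ for all indices of the second kind. Let $y$ be the arc of Lemma \ref{lifting}. Since $y_r\in W$, the order of $f_i\circ y$ is positive for indices of the first kind and zero for the others. The coordinates are among the $f_i$, so $y$ is holomorphic at $0$. The same orders show that $c=y(0)$ lies above a trivial point of $W$. Hence $c\in W^\C$, and $g\circ y$ is the desired extension.
\end{proof}

\subsection{The cone of a basic open set}
\begin{lemma}\label{cone}
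Let $Y$ be smooth, integral and affine, and let $x$ be a central point of a basic open set $W\subset Y^{\an}$. There exist a smooth projective $F$-variety $Y'$, a birational map $\pi:Y'\dashrightarrow Y_F$, a non-empty open set $\Omega\subset Y'(\C)$ and a nowhere dense closed analytic subset $E\subset\Omega$ with the following properties.
\begin{enumerate}
\item The map $\pi$ is holomorphic on $\Omega\setminus E$ and sends it into $W^\C$.
\item If $\gamma:\Delta\to\Omega$ is holomorphic and $\gamma^{-1}(E)=\{0\}$, then $(\pi\gamma)_r\in W$ for some $r$.
\item If $x$ is the generic point of $Y_F$, then $\Omega=Y'(\C)$.
\item Otherwise, there exist a neighborhood $W_x\subset W$ of $x$, a closed subvariety $T\subsetneq Y_F$, and compact sets $K_\eps\subset\Omega$ that decrease to a subset of $E$ as $\eps\to0$, such that for small $\eps$
$$\{y\in Y(\C)\mid y^\eps\in W_x\}\subset\pi(K_\eps\setminus E)\cup T(\C).$$
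\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $x$ is the generic point, so that $a_i<1<b_i$ for all $i$. Let $U\subset Y_F$ be the open set where all the $f_i$ are invertible. Take for $Y'$ a smooth projective compactification of $U$, and put $E=Y'(\C)\setminus U(\C)$. Then (1) holds by taking $\eps$ small, and (2) by taking $r$ close to $1$.

Now suppose that $x$ is not the generic point. Let $\Fc$ consist of the $f_i$, and of the $1/f_i$ for which $a_i>0$. These functions are regular at $x$, and $W$ is defined by inequalities $|f|<b_f$ for $f\in\Fc$. We define a number $r_0\in(0,1)$ and finite sets $H\subset\Uc$ of non-zero rational functions, regular at $x$, as follows.
\begin{itemize}
\item If $x$ is not trivial, choose $h$ with $0<|h(x)|<1$. Put $H=\{h\}$ and $r_0=|h(x)|$. For each $f\in\Fc$, choose integers $p$ and $q\geq1$ with $|f(x)|<r_0^{p/q}<b_f$. Let $\Uc$ consist of $h$ and the functions $f^qh^{-p}$.
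\item If $x$ is trivial, let $H$ be a non-empty finite set of non-zero functions vanishing at $x$ that contains every $f\in\Fc$ vanishing at $x$. Choose $r_0$ with $r_0<b_f$ for these $f$. The other $f\in\Fc$ have $b_f>1$, so we can choose $q\geq1$ with $r_0^{-1/q}<b_f$ for all of them. Let $\Uc$ consist of $H$ and the functions $hf^q$, for $h\in H$ and these other $f$.
\end{itemize}
In both cases, $|u(x)|<1$ for all $u\in\Uc$. By resolution of singularities, there is a smooth projective model $Y'$ on which all the elements of $\Fc\cup\Uc$ are morphisms to $\Pb^1$. Put $\rho=\max_{h\in H}|h|$. The choices above give the following property.
\begin{itemize}
\item[$(*)$] Let $y$ be a point of $Y'$ with values in a field with an absolute value. Suppose that $|u(y)|\leq1$ for all $u\in\Uc$ and that $0<\rho(y)<1$. Define $t$ by $\rho(y)^t=r_0$. Then every $f\in\Fc$ is finite at $y$, and $|f(y)|^t<b_f$.
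\end{itemize}
Let $\Omega$ be the set where $|u|<r_0$ for all $u\in\Uc$, and let $E\subset\Omega$ be the zero set of $\rho$. Since $\Fc$ contains the coordinates, $(*)$ gives (1). Applied to the field of meromorphic germs with the absolute value $e^{-\ord_0}$, it gives (2).

The variety $Y'$ maps onto the closure of $Y_F$ in $(\Pb^1)^m$, so $x$ lifts to a valued point of $Y'$. The center of this lift is a common zero of $\Uc$. Hence $\Omega$ is not empty.

Finally, choose $\theta<1$ with $|u(x)|<\theta$ for all $u\in\Uc$. Let $W_x\subset W$ be the open set where all $u\in\Uc$ are regular and satisfy $|u|<\theta$. Let $K_\eps$ be the set where $\max_{\Uc}|u|\leq\theta^{1/\eps}$. Choose $T$ so that, outside $T$, the map $\pi^{-1}$ is an open immersion and the $u$ are invertible. This gives (4).
\end{proof}

\begin{corollary}\label{uniqueness}
Let $Z$ be a smooth analytic space.
\begin{enumerate}
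\item Every neighborhood of a central point of $Z$ contains complex points.
\item Let $f\in\Oc(Z)$ and $y\in Z$. Suppose that $y$ is a limit of complex points, and that the values of $f$ vanish near each of them. Then $f=0$ near $y$.
\item Two morphisms $Z\to X$ that agree on complex points agree near every central point.
\end{enumerate}
\end{corollary}
\begin{proof}
Point (1) follows from Lemma \ref{cone}(1), since $\Omega\setminus E$ is not empty. In (2), the germ of $f$ is zero at the given complex points, by (F1) and because $Z$ is reduced. If $f_y\neq0$, the annihilator of $f$ is zero at $y$, because $\Oc_{Z,y}$ is a domain. By coherence it is zero near $y$, which is a contradiction. In (3), the morphisms agree as maps at central points by (1). We then apply (2) to the differences of their coordinates in a chart.
\end{proof}

\subsection{Meromorphic extension of charts}
We recall Siu's theorem \cite[Theorem 1]{Siu}. Let $E$ be a nowhere dense closed analytic subset of a complex manifold $\Omega$. Let $\Omega'\subset\Omega$ be an open set that meets every irreducible component of $E$ of codimension one. Then every meromorphic map from $(\Omega\setminus E)\cup\Omega'$ to a compact K\"ahler manifold extends meromorphically to $\Omega$.

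\begin{proposition}\label{extension}
Suppose that $M$ is connected and satisfies {\rm(K)} or {\rm(U)}. Let $(W,\iota,g)$ be a chart, $x\in W$ a central point, and $\pi,\Omega,E$ as in Lemma \ref{cone}. Then $G=g\circ\pi:\Omega\setminus E\to M$ extends meromorphically to $\Omega$.
\end{proposition}
\begin{proof}
Let $\gamma:\Delta\to\Omega$ be a disc with $\gamma^{-1}(E)=\{0\}$. By Lemma \ref{cone}(2), $G\circ\gamma$ is moderate. By Proposition \ref{arcs}, it extends to $0$.

Near a point where $E$ is a smooth hypersurface, take coordinates $(s,w)$ with $E=\{s=0\}$. Cover $M$ by the interiors of finitely many closed coordinate balls $D_i$. The sets
$$\{w\mid G(s,w)\in D_i\textrm{ whenever }0<|s|\leq1/k\}$$
are closed. They cover the range of $w$, since $G(s,w)$ has a limit as $s\to0$. By Baire's theorem, one of them has an interior point $w_0$. By Riemann's theorem, $G$ extends holomorphically near $(0,w_0)$. Such points are thus dense in every component of $E$ of codimension one.

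The map $G$ is a local biholomorphism on a dense open set, so it can be composed with bimeromorphic maps. Under (K), we may therefore replace $M$ by a K\"ahler manifold, and Siu's theorem concludes.

Under (U), we may replace $M$ by $M'$, with universal cover $\tilde M\subset\C^n$, and $\Omega$ by a ball. The group $\pi_1(\Omega\setminus E)$ is normally generated by small loops around the components of $E$ of codimension one. By the above, $G$ sends these loops to trivial ones. So $G$ lifts to $\tilde G:\Omega\setminus E\to\tilde M$. The coordinates of $\tilde G$ are meromorphic on $\Omega$ by Siu's theorem for $\Pb^1$. They have no polar divisor, so they are holomorphic. Given $e\in E$, take a disc $\gamma$ as above with $\gamma(0)=e$. Since $G\circ\gamma$ extends to $\Delta$, its lift has a limit in $\tilde M$. Hence $\tilde G(e)\in\tilde M$, and $G$ extends.
\end{proof}

\section{Algebraicity}
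We algebraize first the complex fiber, then descend it to $F$, and finally recover the whole space.

\subsection{The complex fiber is Moishezon}
The following statement implies Theorem \ref{moishezon}.

\begin{proposition}\label{generic}
Suppose that $M$ is connected and satisfies {\rm(K)} or {\rm(U)}. Then $X$ has a chart $(W,\iota,g)$ such that $W$ contains the generic point of $Y_F$. There is a dense affine open set $U\subset Y_F$ such that $U(\C)\subset W^\C$, and such that $g:U(\C)\to M$ is an open embedding that extends to a bimeromorphic map from a projective compactification of $U(\C)$.
\end{proposition}
\begin{proof}
Let $\mu$ be a smooth volume form on $M$. Consider a chart and a central point $x\in W$ that is not the generic point. We use the notation of Lemma \ref{cone}(4). By Proposition \ref{extension}, $G=g\circ\pi$ becomes holomorphic on a proper modification of $\Omega$. So $G^*\mu$ has finite mass on compact subsets of $\Omega$. The sets $K_\eps\setminus E$ decrease to the empty set, and $g(T(\C)\cap W^\C)$ has measure zero. We get
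$$\mu\{z\in M\mid z^\eps\in\iota(W_x)\}\leq\int_{K_\eps\setminus E}G^*\mu\ \longrightarrow\ 0\qquad(\eps\to0).$$
Suppose that no chart contains its generic point. Then finitely many sets $\iota(W_x)$ cover $X_0$. By properness, they contain all points of level $\eps$ when $\eps$ is small. This gives $\mu(M)=0$, which is a contradiction.

Take a chart that contains its generic point, and let $U\subset Y'$ be as at the start of the proof of Lemma \ref{cone}. Any two points of $U(\C)$ lie in $W$ at a common small level, so $g$ is injective on $U(\C)$. By Proposition \ref{extension}, it is meromorphic on $Y'(\C)$. By Remmert's proper mapping theorem, the image of each connected component of $U(\C)$ contains the complement of a nowhere dense analytic subset of $M$. By injectivity there is only one component, and the map is bimeromorphic.
\end{proof}

For the rest of this section, $M$ is connected and K\"ahler. We fix $(W,\iota,g)$ and $U\subset Y_F$ as in Proposition \ref{generic}. A Moishezon K\"ahler manifold is projective \cite{Moi}, so $M=P(\C)$ for a smooth projective complex variety $P$. By Chow's theorem, $g$ is an algebraic open immersion $U_\C\to P$.

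If $y\in Y^{\an}$ is central and supported in $U$, then $y^t\in W$ for small $t$. So $\Phi_t^{-1}\iota\Phi_t$ is a morphism from a neighborhood of $y$ to $X$ that induces $g$. Its germ at $y$ is independent of $t$ by Corollary \ref{uniqueness}. We denote all these germs by $j$. In particular, $g\circ\gamma$ is moderate for every arc $\gamma$ in $U$. Every point of $M$ is the limit of such an arc, so Proposition \ref{arcs} gives:
\begin{itemize}
\item[$(**)$] every point of $M$ is of the form $g'(c)$, where $(W',\iota',g')$ is a chart and $c$ lies above a trivial point of $W'$.
\end{itemize}

\subsection{The field of definition}
Call an arc in $U$ \emph{algebraic} if its coordinates are algebraic over $\C(s)$. Algebraic Laurent series converge, so $\Aut(\C/F)$ acts on algebraic arcs through their coefficients.

\begin{lemma}\label{conjugate}
Let $\gamma_1,\gamma_2$ be algebraic arcs in $U$ and $\tau\in\Aut(\C/F)$. If $\gamma_1$ and $\gamma_2$ have the same limit in $P$, then so do $\tau\gamma_1$ and $\tau\gamma_2$.
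\end{lemma}
\begin{proof}
Write the common limit as $g'(c)$, as in $(**)$, and let $w_l$ be the coordinates of $W'$. Then $g\circ\gamma_i=g'\circ y_i$, with $y_i$ holomorphic at $0$ and $y_i(0)=c$. Fix $r$ so small that $(y_i)_r\in W'$. Passing to the limit on complex points gives $j((\gamma_i)_r)=\iota'((y_i)_r)$.

The arc $(\gamma_1,\gamma_2)$ defines a point $p_r$ of $(Y\times_AY)^{\an}$. The functions
$$d_l=w_l\circ\iota'^{-1}\circ j\circ\mathrm{pr}_1-w_l\circ\iota'^{-1}\circ j\circ\mathrm{pr}_2$$
are analytic near $p_r$. Passing to the limit again, we get
$$|d_l(p_r)|=r^{\ord_0(w_l\circ y_1-w_l\circ y_2)}<1.$$
The arc $(\tau\gamma_1,\tau\gamma_2)$ defines the same point $p_r$. By Lemma \ref{lifting}, we have $g\circ\tau\gamma_i=g'\circ y_i'$ for arcs $y_i'$ with $(y_i')_r=(y_i)_r$. So $y_i'$ is holomorphic at $0$, and $y_i'(0)$ lies above the same trivial point as $c$. In particular, $g'$ is defined at $y_i'(0)$. The formula for $|d_l(p_r)|$ also holds with $y_i'$ in place of $y_i$. It shows that $y_1'(0)=y_2'(0)$.
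\end{proof}

\begin{proposition}\label{descent}
There exist a smooth projective $F$-variety $V$ containing $U$ as a dense open set, and a biholomorphism $\kappa:V(\C)\to M$ that extends $g$.
\end{proposition}
\begin{proof}
For $\tau\in\Aut(\C/F)$, both $P$ and its conjugate $\tau P$ contain $U_\C$. Let $\Gamma\subset P\times\tau P$ be the closure of the diagonal copy of $U_\C$. Every closed point of $\Gamma$ is the limit of an algebraic arc $\gamma$ in $U$. The limit of $\gamma$ in $\tau P$ is the conjugate of the limit of $\tau^{-1}\gamma$ in $P$. By Lemma \ref{conjugate}, applied to $\tau$ and $\tau^{-1}$, both projections of $\Gamma$ are injective. They are proper and birational onto smooth varieties, so they are isomorphisms by Zariski's main theorem.

We get isomorphisms $\tau P\to P$ that are the identity on $U_\C$. They therefore satisfy the cocycle condition. The open immersion $U_\C\to P$ has a model over a finitely generated extension $L$ of $F$, and for $\tau\in\Aut(\C/L)$ our isomorphisms are those given by this model. By Weil's descent theorem \cite[Theorem 1.1]{Milne}, a descent system on a quasi-projective complex variety with this last property is effective. This gives $V$. The open immersion descends because it commutes with $\Aut(\C/F)$.
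\end{proof}

\subsection{Extension to the other places}
Let $\Vc$ be a smooth projective model of $V$ over some $A[1/N]$. We now show that $\kappa$ comes from a global analytic morphism. We will obtain its power series by truncating Laurent series of $j$, whose convergence at all places is already known.

\begin{proposition}\label{local}
For every point $\eta$ of the scheme $V$, there is a morphism from a neighborhood of $\eta$ in $\Vc^{\an}$ to $X$ that induces $\kappa$.
\end{proposition}
\begin{proof}
At the generic point we take $j$. Suppose that $\eta$ has codimension $k\geq1$.

\emph{Product coordinates.} In $\Oc_{V,\eta}$, choose regular parameters $t_1,\dots,t_k$ and lifts of a transcendence basis of the residue field over $F$. They define a map to $\A^n_A$ that is \'etale at $\eta$. Let $S$ be an integral affine scheme, \'etale over $\A^{n-k}_A$ by this basis, whose function field is the residue field of $\eta$. Let $b$ be its generic point. Lemma \ref{charts} gives an isomorphism of germs over $\A^{n,\an}_A$,
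$$\lambda:((S\times\A^k)^{\an},(b,0))\to(\Vc^{\an},\eta).$$
The point $(b,0)$ has a basis of neighborhoods $D\times\{|t_i|<R\}$, where $R<1$ and $D$ is a basic neighborhood of $b$. Call them standard. If $W_0$ is standard, then $W_0^\C$ is fibered in polydiscs over $D^\C$, which is Zariski open and dense in $S(\C)$. So every component of $W_0^\C$ contains a point $(c,0)$ with $c$ above $b$.

Let $W_0=D\times\{|t_i|<R\}$ be a standard neighborhood on which $\lambda$ is defined. Let $G:W_0^\C\to M$ be the composition of $\kappa$ with the map induced by $\lambda$. We must find a morphism near $(b,0)$ that induces $G$.

\emph{A monomial point.} Fix $c\in S(\C)$ above $b$. By $(**)$, we have $G(c,0)=g'(y_0)$, where $(W',\iota',g')$ is a chart on a scheme $Y_1$, with coordinates $w_l$, and $y_0$ lies above a trivial point $x\in W'$. Near $(c,0)$, write $G=g'\circ y$ with $y$ holomorphic and $y(c,0)=y_0$. Let $\theta$ and $K\subset W'$ be given by Lemma \ref{trivial}(2) for $y_0$, and fix $0<R'<\min(\theta,R)$. Since $y$ is Lipschitz, for small $\eps$ we have
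\begin{equation}\label{inside}
y(c,t)^\eps\in K\qquad\textrm{whenever }|t_i|^\eps\leq R'\textrm{ for all }i.
\end{equation}
Choose multiplicatively independent numbers $0<r_i<R'$, and let $v\in W_0$ be the corresponding monomial point above $b$, as in (F3). For any $c'\in S(\C)$ above $b$, put
$$p_\eps(c')=(c',r_1^{1/\eps},\dots,r_k^{1/\eps}).$$
A non-zero polynomial in $t$ has a unique dominant term at $v$, so $p_\eps(c')^\eps\to v$. The point $\lambda(v)$ has generic support, because its image in $\A^{n,\an}_A$ does. Hence $j\lambda$ is defined near $v$, and induces $G$. By \eqref{inside}, $j\lambda(v)\in\iota'(K)$. The functions $f_l=w_l\circ\iota'^{-1}\circ j\lambda$ are therefore analytic near $v$.

\emph{Truncation.} Embed $S$ in an affine space, lift the $f_l$, and apply (F3). We get expansions
$$f_l=\sum_{\alpha\in\Z^k}a_{l,\alpha}t^\alpha$$
on a polyannulus $\{r_i'\leq|t_i|\leq r_i''\}$ over a neighborhood of $b$. We may suppose that $r_i''<R'$. The series $f_l^+=\sum_{\alpha\in\N^k}a_{l,\alpha}t^\alpha$ is analytic on the polydisc $\{|t_i|<r_i''\}$ over a neighborhood of $b$. This polydisc contains both $v$ and $(b,0)$.

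Fix a small $\eps$. Near the compact set $\{c\}\times\{r_i'\leq|t_i|^\eps\leq r_i''\}$, the complex values of $f_l$ are those of $w_l\circ y$. Indeed, by \eqref{inside}, both give the coordinates of the unique lift of $G$ that lies in $W'$ at level $\eps$. But $w_l\circ y$ is holomorphic near the whole polydisc $\{c\}\times\{|t_i|^\eps\leq r_i''\}$. By uniqueness of complex Laurent expansions, $f_l^+=w_l\circ y$ near this polydisc.

Corollary \ref{uniqueness}(2), applied at the points $p_\eps(c)^\eps$, now shows that $f_l=f_l^+$ near $v$. Applied at the points $(c,0)^\eps$, it shows that $f^+=(f_l^+)$ satisfies the equations of $Y_1$ near $(b,0)$. By continuity, $f^+$ sends $(b,0)$ to $\lim y_0^\eps=x$. So $\iota'\circ f^+$ is a morphism on a standard neighborhood $W_1\subset W_0$. It induces $g'\circ f^+$.

It remains to see that $g'\circ f^+=G$ on every component of $W_1^\C$. Such a component contains a point $(c',0)$ with $c'$ above $b$, hence it contains $p_\eps(c')$ for small $\eps$. Since $p_\eps(c')^\eps\to v$ and $f_l^+=f_l$ near $v$, the two maps agree near $p_\eps(c')$. The identity theorem concludes.
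\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $y$ be a central point of $\Vc^{\an}$. Since $V$ is projective, $y$ has a center $\eta\in V$, and $y^t\to\eta$ as $t\to\infty$. Conjugating the morphism of Proposition \ref{local} by the flow, we get a morphism near $y$ that induces $\kappa$. By Corollary \ref{uniqueness}(3), these germs are unique. The central fiber is compact, so they glue to a morphism
$$\psi:\Vc^{\an}\to X$$
over a neighborhood of $o$. By uniqueness again, $\psi$ commutes with the flow.

We show that $\psi$ is a local isomorphism at every central point. By the flow, it is enough to treat a trivial point $\eta$. The Jacobian of $\psi$ does not vanish at complex points, since $\kappa$ is biholomorphic. By Lemma \ref{trivial}(1), it does not vanish at $\eta$, so $\psi$ is \'etale there. If $\Hc(\psi(\eta))$ were a proper subfield of $\Hc(\eta)$, two distinct $F$-embeddings $\Hc(\eta)\to\C$ would agree on it. By Lemma \ref{trivial}(1), the two corresponding points of $V(\C)$ would have the same image under $\kappa$. This is impossible, so $\psi$ is a local isomorphism at $\eta$ by (F2).

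Suppose that two distinct central points have the same image. They then have disjoint neighborhoods that map isomorphically onto the same open set. This open set contains a complex point by Corollary \ref{uniqueness}(1), which contradicts the injectivity of $\kappa$. Over a compact neighborhood of $o$, the image of $\psi$ is closed and contains all complex points. It thus contains $X_0$, by the same corollary. So $\psi$ is bijective on central fibers and a local isomorphism along them. Both spaces are proper, so $\psi$ is an isomorphism over a neighborhood of $o$.

It remains to prove full faithfulness. A morphism of germs $\varphi:\Vc_1^{\an}\to\Vc_2^{\an}$ induces a holomorphic map $G:V_1(\C)\to V_2(\C)$, which is algebraic by Chow's theorem. The image under $\varphi$ of the generic point of $V_1$ is a trivial point. The embedding of residue fields defines a rational map $G_0:V_1\dashrightarrow V_2$ over $F$. By Lemma \ref{trivial}(1), $G_0$ agrees with $G$ at the complex points above the generic point, which are Zariski dense. So $G_0$ is a morphism, and $\varphi=G_0^{\an}$ by Corollary \ref{uniqueness}(3). The morphism $G_0$ is unique because it is determined by $G$.\qed

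\section{Non-K\"ahler spaces}
We now show that global analytic geometry does contain new smooth proper spaces, and we give two restrictions on them.

\subsection{A non-algebraic surface over $\Z$}
Let $\phi=(1+\sqrt5)/2$ and $\gamma=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. On $\R^2$, use the coordinates $x(a,b)=\phi a+b$ and $y(a,b)=a-\phi b$. Then $\gamma$ acts by $(x,y)\mapsto(\phi^2x,\phi^{-2}y)$.

Put $e^+=(1,0)$ and $e^-=(0,1)$. For $k\in\Z$, let $C_k^\pm$ be the cone spanned by $\gamma^ke^\pm$ and $\gamma^{k+1}e^\pm$. These cones are regular. Their non-zero points cover the two quadrants $\{x>0,\ \pm y>0\}$. They define a fan $\Sigma$, and a smooth separated toric scheme $T$, locally of finite type over $\Z$, on which $\gamma$ acts.

Let $\R^2_\Sigma$ be the partial compactification of $\R^2$ obtained by gluing one copy of $(\R\cup\{\infty\})^2$ for each cone $C_k^\pm$. There is a continuous, proper, equivariant map $\trop:T^{\an}\to\R^2_\Sigma$, given on each affine plane of $T$ by $(-\log|z_1|,-\log|z_2|)$. Let $\bar H$ be the union of the half-plane $\{x>0\}$ and the boundary $\R^2_\Sigma\setminus\R^2$.

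\begin{proposition}\label{example}
The quotient $X=\trop^{-1}(\bar H)/\gamma^\Z$ is a smooth proper analytic space over $\Mc(\Z)$. It is not the analytification of a scheme over any neighborhood of $o$.
\end{proposition}
\begin{proof}
Each boundary point has a neighborhood whose points in $\R^2$ lie in two adjacent cones and satisfy $|xy|>1$. In particular, $\bar H$ is open. Let $K_0=\{1\leq x\leq\phi^2,\ |xy|\leq1\}$, and let $K_\pm$ be the closure in $\R^2_\Sigma$ of $C_0^\pm\cap\{|xy|\geq1\}$. These three subsets of $\bar H$ are compact, and their translates cover $\bar H$.

This cover is locally finite. At boundary points, this follows from the neighborhoods just described. At points of the half-plane, it follows from two estimates: $x$ is comparable to $\phi^{2k}$ on $\gamma^kK_0$, and $\max(x,|y|)\geq c\,\phi^{2|k|}$ on $\gamma^kK_\pm\cap\R^2$ for a constant $c>0$. So $\gamma^\Z$ acts properly on $\bar H$ with compact quotient. It acts freely because it has no torsion. The same holds on $\trop^{-1}(\bar H)$, since $\trop$ is proper. Hence $X$ is compact, Hausdorff, and locally isomorphic to $T^{\an}$.

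A trivial point of the open torus is sent by $\trop$ to the origin, which is not in $\bar H$. All the trivial points of $X$ thus come from the toric boundary. So $X$ has relative dimension two, but has no trivial central point whose residue field has transcendence degree two. This cannot happen for the analytification of a scheme.
\end{proof}

The complex fiber of $X$ is an Inoue--Hirzebruch surface \cite{Inoue,Oda}. The ray $\{x>0,\ y=0\}$ gives a closed orbit of the flow in $X_0$, which takes the place of the missing generic point.

\subsection{Complex fibers of dimension two}
\begin{corollary}\label{surfaces}
Let $X$ be smooth and proper over a neighborhood of $o$, with connected complex fiber $M$ of dimension two. Then either $M$ is projective and $X$ is algebraic near $o$, or the minimal model of $M$ is of class {\rm VII} with $b_2>0$.
\end{corollary}
\begin{proof}
If $b_1(M)$ is even, then $M$ is K\"ahler \cite[Chapter IV]{BHPV}, and Theorem \ref{main} applies. Suppose that $b_1(M)$ is odd, so that $M$ is not Moishezon. Its minimal model is a Kodaira surface, a properly elliptic surface, or a surface of class VII \cite[Chapter VI]{BHPV}. In the first two cases, the universal cover is $\C^2$ or $\Delta\times\C$ \cite{Wall}. A class VII surface with $b_2=0$ is a Hopf or an Inoue surface \cite{Tel}, with universal cover $\C^2\setminus\{0\}$ or $\Delta\times\C$. All these cases satisfy (U), so Theorem \ref{moishezon} excludes them.
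\end{proof}

\subsection{Zeta functions}
For an analytic space $X$ over $\Z$, put
$$\zeta(X,s)=\prod_{x}\left(1-\#\Hc(x)^{-s}\right)^{-1},$$
where $x$ runs over the points with finite residue field. The following observation needs no smoothness or K\"ahler hypothesis.

\begin{proposition}\label{zeta}
Let $X$ be proper over $\Mc(\Z)$. There exist a scheme $S$ of finite type over $\Z$, and a bijection between the points of $S$ and the trivial points of $X$, that preserves residue fields. In particular, $\zeta(X,s)=\zeta(S,s)$.
\end{proposition}
\begin{proof}
The trivial points of $\A^{m,\an}_\Z$ are those where every polynomial has absolute value $0$ or $1$. They form a closed subset, homeomorphic to $\Spec\Z[T_1,\dots,T_m]$ with its constructible topology. On trivial points, the absolute value of an analytic function is continuous with values in $\{0,1\}$, so its zero set is open and closed.

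The set of trivial points of $X$ is therefore compact and Hausdorff, and it is covered by compact open subsets that are identified with constructible subsets of affine spaces. It is thus a finite disjoint union of constructible sets. Each of these is a finite disjoint union of locally closed subschemes, and we take their disjoint union for $S$.
\end{proof}

For the surface of Proposition \ref{example}, $S$ consists of two copies of $\mathbb{G}_m$ and two copies of $\Spec\Z$. Its zeta function is $\zeta(s-1)^2$.

\begin{remark}
These results limit where the analytic motives of \cite{Pau} can be found. Counting points on proper spaces gives only zeta functions of schemes, and smooth proper spaces with a K\"ahler fiber are algebraic near $o$. We prove nothing about non-constant coefficient systems, or about functional equations. We also leave open whether a space as in Theorem \ref{main}, when defined over all of $\Mc(A)$, has algebraic fibers at the finitely many points of positive characteristic that the theorem omits.
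\end{remark}

\end{document}
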